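\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\hfill$\Box$\par\medskip}
\newcommand{\h}{\mathfrak h}
\newcommand{\R}{\mathbb R}
\newcommand{\HS}{\mathcal L^2}
\newcommand{\HSs}{\mathcal L^2_{\mathrm s}}
\newcommand{\vac}{|0\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dG}{\mathrm d\Gamma}

\title{Diagonalizing Quadratic Bosonic Operators\\ by the Brockett--Wegner Flow:\\ A Necessary and Sufficient Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
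We study the Brockett--Wegner flow $\partial_tH_t=[H_t,[H_t,N]]$ for quadratic Hamiltonians on the boson Fock space. Bach and Bru proved that it diagonalizes such Hamiltonians under a gap condition or an infrared condition. We determine its exact time of existence for every quadratic Hamiltonian, and we show that a global flow converges to a diagonalizing unitary if and only if the Hamiltonian has an eigenvalue. In particular, the flow diagonalizes every semibounded quadratic Hamiltonian that can be diagonalized at all. For semibounded Hamiltonians without eigenvalues, it still diagonalizes the classical dynamics at all non-zero frequencies. An example shows that the zero frequency cannot be included.

\medskip\noindent
Mathematics Subject Classification: 47D06, 81Q10.\\
Keywords and Phrases: quadratic operators, Brockett--Wegner flow, Bogoliubov transformations, imaginary-time evolution.
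\end{abstract}

\tableofcontents

\section{Introduction}

A Hamiltonian on the boson Fock space is called \emph{$N$-diagonal} if it commutes with the particle number operator $N$. Bach and Bru \cite{BB} bring a quadratic Hamiltonian $H_0$ to this form by following the flow of Brockett \cite{Br} and Wegner \cite{We},
\begin{equation}\label{BW}
H_t=U_tH_0U_t^*,\qquad \partial_tU_t=[N,H_t]\,U_t,\qquad U_0=\mathbf 1 .
\end{equation}
Their main theorem \cite[Theorems 8 and 22]{BB} says that, under a gap condition or an infrared condition, $U_t$ converges strongly to a unitary that $N$-diagonalizes $H_0$. Both conditions serve to prove $\int_0^\infty\|B_t\|_2\,dt<\infty$, where $B_t$ is the pairing operator of $H_t$.

Nam, Napi\'orkowski and Solovej \cite{NNS} later diagonalized a larger class of Hamiltonians by a construction that does not involve the flow. This leaves the question of how far the flow itself reaches. We show that it loses nothing: \emph{if $H_0$ is bounded from below and some unitary $N$-diagonalizes it, then $U_t$ converges and its limit $N$-diagonalizes $H_0$.} The integrability of $\|B_t\|_2$ is replaced by the condition $\int_0^\infty t\|B_t\|_2^2\,dt<\infty$, which is necessary and sufficient.

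The proof has two parts.
\begin{itemize}
\item[(a)] The vector $U_t^*\vac$ is the normalized imaginary-time evolution of the vacuum. This determines $U_t$ up to the second quantization of a one-particle unitary $w_t$.
\item[(b)] The factor $w_t$ could keep rotating even when $U_t^*\vac$ converges. We exclude this by a trace identity, which bounds the whole Bogoliubov transformation in terms of its off-diagonal part.
\end{itemize}
Used near $t=0$, the bound in (b) also constructs the flow when the initial pairing operator is not Hilbert--Schmidt.

Section \ref{S2} contains the results and a comparison with earlier work. Section \ref{S3} states the estimate behind (b), and Section \ref{S4} gives examples. The proofs are in Sections \ref{S5} and \ref{S6}. The appendix, Section \ref{S7}, lists the standard facts that we use and proves two auxiliary lemmata.

\section{Diagonalization of Quadratic Boson Hamiltonians}\label{S2}

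\subsection{Quadratic Boson Operators}

Let $\h$ be a separable complex Hilbert space with a conjugation $f\mapsto\bar f$. We write $\bar X$ and $X^{\mathrm t}=\bar X^*$ for the conjugate and the transpose of an operator, $\|\cdot\|$ for the operator norm, and $\|\cdot\|_2$ for the norm of the Hilbert--Schmidt class $\HS$. Let $\HSs:=\{B\in\HS:B=B^{\mathrm t}\}$. The boson Fock space over $\h$ has vacuum $\vac$ and Weyl operators $W(f):=\exp(i(a^*(f)+a(f)))$.

For $B\in\HSs$ put $P_B^*:=\sum_{k,\ell}B_{k\ell}\,a_k^*a_\ell^*$ in a real orthonormal basis, and let $P_B$ be its adjoint. For self-adjoint $\Omega$ and $C\in\R$ set
\begin{equation}
H(\Omega,B,C):=\dG(\Omega)+P_B^*+P_B+C,\qquad
L(\Omega,B):=\begin{pmatrix}\Omega&-2B\\2\bar B&-\bar\Omega\end{pmatrix}.
\end{equation}

Let $S:=\mathbf 1\oplus(-\mathbf 1)$ on $\h\oplus\h$. A \emph{Bogoliubov map} is a bounded invertible operator
\[
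V=\begin{pmatrix}u&v\\\bar v&\bar u\end{pmatrix}\quad\text{with}\quad V^*SV=S .
\]
It satisfies $V^{-1}=SV^*S$ and $uu^*=\mathbf 1+vv^*$, and $u$ is invertible. A unitary $U$ \emph{implements} $V$ if $UW(f)U^*=W(uf+v\bar f)$ for all $f\in\h$. We then call $U$ a \emph{Bogoliubov unitary}.

Following \cite{BD,De}, a self-adjoint operator $H$ is a \emph{quadratic Hamiltonian} if all $e^{isH}$, $s\in\R$, are Bogoliubov unitaries. The implemented maps form a strongly continuous group $e^{isL}$, and we call $L$ the \emph{classical generator} of $H$. The operator $H(\Omega,B,C)$ is an example, with $L=L(\Omega,B)$. The class also contains Hamiltonians defined only as forms, or only after subtracting an infinite constant.

Bach and Bru consider $H_0=H(\Omega_0,B_0,C_0)$ under the following conditions.
\begin{itemize}
\item[A1--A3:] $\Omega_0\ge0$, $B_0\in\HSs$ and $\Omega_0\ge4B_0\bar\Omega_0^{-1}\bar B_0$.
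\item[A4:] $\Omega_0^{-1/2}B_0\in\HS$.
\item[A5:] $\mathbf 1>4B_0\bar\Omega_0^{-2}\bar B_0$, and $\Omega_0^{-1-\varepsilon}B_0\in\HS$ for some $\varepsilon>0$.
\item[A6:] $\Omega_0\ge4B_0\bar\Omega_0^{-1}\bar B_0+\gamma\mathbf 1$ for some $\gamma>0$.
\end{itemize}
They obtain a global flow from A1--A4, and its convergence from A1--A3 together with A5 or A6. By the Cauchy--Schwarz inequality, A1--A3 imply $SL(\Omega_0,B_0)\ge0$.

We call a quadratic Hamiltonian $H_0$ \emph{stable} if it is bounded from below, or if $H_0=H(\Omega_0,B_0,C_0)$ with $SL(\Omega_0,B_0)\ge0$.

\subsection{Main Results}

From now on $H_0$ is an arbitrary quadratic Hamiltonian, with classical generator $L_0$. A \emph{flow of $H_0$ on $[0,T)$} is a strongly continuous family $(U_t)_{0\le t<T}$ of Bogoliubov unitaries, with $U_0=\mathbf 1$, that has two properties on the open interval $(0,T)$:
\begin{itemize}
\item $H_t:=U_tH_0U_t^*$ equals $H(\Omega_t,B_t,C_t)$, with $t\mapsto(B_t,C_t)\in\HSs\times\R$ continuous;
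\item $U_tU_s^*$ is the unitary propagator generated by $G_t:=i[N,H_t]=2i(P^*_{B_t}-P_{B_t})$.
\end{itemize}
This is the meaning of \eqref{BW}, and the flow constructed in \cite{BB} is of this kind. We denote by $V_t$ the map implemented by $U_t$.

Let $\mu$ be the spectral measure of $H_0$ in the vacuum, and put
\begin{equation}
\Lambda(t):=\ln\int e^{-4t\lambda}\,d\mu(\lambda),\qquad T_{\max}:=\sup\{t\ge0:\Lambda(t)<\infty\}.
\end{equation}

\begin{theorem}[Existence and uniqueness of the flow]\label{T1}\mbox{}\\
\emph{(i)} A flow of $H_0$ on $[0,T)$ exists if and only if $T\le T_{\max}$. It is unique.\\
\emph{(ii)} For $0<t<T_{\max}$,
\begin{equation}\label{exact}
U_t^*\vac=\psi_t:=\frac{e^{-2tH_0}\vac}{\|e^{-2tH_0}\vac\|},\qquad C_t=-\frac{\Lambda'(t)}4,\qquad \|B_t\|_2^2=\frac{\Lambda''(t)}{32}.
\end{equation}
\emph{(iii)} If $H_0$ is stable, then $T_{\max}=\infty$ and $\Omega_t\ge0$ for all $t>0$.
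\end{theorem}

Thus A4 is not needed for global existence. The next theorem is our main result.

\begin{theorem}[$N$-diagonalization by the flow]\label{T2}\mbox{}\\
Let $T_{\max}=\infty$, which holds in particular if $H_0$ is stable. The following are equivalent.
\begin{itemize}
\item[(a)] $H_0$ has an eigenvalue.
\item[(b)] $UH_0U^*$ commutes with $N$ for some unitary $U$.
\item[(c)] $\sup_{s\in\R}\|[S,e^{isL_0}]\|_2<\infty$.
\item[(d)] $\int_0^\infty t\|B_t\|_2^2\,dt<\infty$.
\item[(e)] $V_t-\mathbf 1$ converges in Hilbert--Schmidt norm as $t\to\infty$.
\item[(f)] $U_t$ converges strongly as $t\to\infty$.
\end{itemize}
If they hold, then $U_\infty:=\lim U_t$ is a Bogoliubov unitary implementing $V_\infty:=\lim V_t$, and
\begin{equation}\label{diag}
U_\infty H_0U_\infty^*=\dG(\Omega_\infty)+C_\infty ,
\end{equation}
where $\Omega_t-\Omega_\infty\to0$ in trace norm and $C_t\to C_\infty$. With $\epsilon(t):=32\int_t^\infty(\tau-t)\|B_\tau\|_2^2\,d\tau$,
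\begin{equation}\label{rate}
4\epsilon(t)\le\|V_\infty V_t^{-1}-\mathbf 1\|_2^2\le6\big(e^{2\epsilon(t)}-1\big),\qquad t\ge0 .
\end{equation}
If they fail, then $U_t\to0$ weakly.
\end{theorem}

Our last theorem describes the limit whether or not $H_0$ has an eigenvalue. Suppose that $e^{isL}$ grows at most polynomially, as we shall see $e^{isL_0}$ does when $T_{\max}=\infty$. For $\chi(x)=\int\hat\chi(s)e^{isx}ds$ in $C_c^\infty(\R)$ put $\chi(L):=\int\hat\chi(s)e^{isL}ds$. The space of \emph{vectors of non-zero frequency} is
\[
\mathcal R(L):=\{F\in\h\oplus\h:\ \chi(L)F=F\text{ for some }\chi\in C_c^\infty(\R\setminus\{0\})\}.
\]
We define $\mathcal R^+(L)$ in the same way with $\chi\in C_c^\infty((0,\infty))$.

\begin{theorem}[Quasi $N$-diagonalization]\label{T3}\mbox{}\\
\emph{(i)} If $T_{\max}=\infty$, there is a self-adjoint $\Omega_\infty$ such that, for all $t>0$,
\begin{equation}\label{univ}
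\|B_t\|\le\frac1{8t},\qquad 0\le\Omega_t-\Omega_\infty\le\frac1{4t}.
\end{equation}
\emph{(ii)} If $H_0$ is stable, then $\Omega_\infty\ge0$, $\|B_t\|_2\to0$, and $H_t-C_t\to\dG(\Omega_\infty)$ in the strong resolvent sense.\\
\emph{(iii)} Let $H_0$ be stable and $L_\infty:=L(\Omega_\infty,0)$. Then $V_t$ converges strongly on $\mathcal R(L_0)$, and $V_t^{-1}$ converges strongly on $\mathcal R(L_\infty)$. The limit of $V_t$ is a bijection $\mathcal R(L_0)\to\mathcal R(L_\infty)$ that preserves $\langle\cdot|S\cdot\rangle$ and intertwines $e^{isL_0}$ with $e^{isL_\infty}$.

In particular, $\langle\cdot|S\cdot\rangle$ is a scalar product on $\mathcal R^+(L_0)$. On the completion, $e^{isL_0}$ is unitarily equivalent to $e^{is\Omega_\infty}$ restricted to $(\ker\Omega_\infty)^\perp$.
\end{theorem}

So the flow computes the non-zero excitation spectrum, with multiplicities, even when no diagonalizing unitary exists. The constants in \eqref{univ} are optimal, and the kernel of $\Omega_\infty$ must be excluded in (iii); see Section \ref{S4}.

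\begin{remark}
By \eqref{exact}, $\partial_tC_t=-8\|B_t\|_2^2$. The opposite sign in \cite[Theorem 2]{BB} appears to be a misprint.
\end{remark}

\subsection{Historical Overview}

After Bogoliubov's treatment of $2\times2$ blocks \cite{Bo}, general diagonalization theorems were obtained by Friedrichs \cite{Fr}, Berezin \cite{Be}, and Kato and Mugibayashi \cite{KM}, for bounded $\Omega_0$ with a spectral gap. Bach and Bru \cite{BB} admitted unbounded $\Omega_0$ and $\Omega_0^{-1}$.

The most general sufficient condition known to us is \cite[Theorem 2]{NNS}; see also \cite{De}. There $\Omega_0\ge0$ is injective and $B_0$ may be unbounded. With $\mathcal G:=2\Omega_0^{-1/2}B_0\bar\Omega_0^{-1/2}$, the hypotheses are
\begin{equation}\label{NNS}
\|\mathcal G\|<1,\qquad \mathcal G\in\HS,\qquad \Omega_0^{-1/2}B_0\in\HS .
\end{equation}
The conclusion is that a Bogoliubov unitary conjugates the form closure of $H_0$ to $\dG(\xi)+\mathrm{const}$, with $\xi\ge0$. Such an $H_0$ is a semibounded quadratic Hamiltonian with an eigenvalue. By Theorems \ref{T1} and \ref{T2}, its flow exists, converges and diagonalizes it.

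As shown in \cite[Section 2]{NNS}, \eqref{NNS} includes the borderline case $\varepsilon=0$ of A5 for injective $\Omega_0$, which the method of \cite{BB} does not reach. Theorem \ref{T2} also applies where \eqref{NNS} fails; see Section \ref{S41}.

Part (a) of our approach has finite-dimensional precedents. Double bracket flows of projections and Oja's subspace flow reduce to Riccati equations, which are solved by a matrix exponential \cite{HM,YHM}. Gluza et al.\ \cite{Gl} observed that normalized imaginary-time evolution is a Brockett flow. These formulas give a moving subspace, but not the moving frame inside it. For matrices with a spectral gap the frame converges because the subspace converges exponentially fast. No such rate is available here, and we have not found the substitute, Theorem \ref{T4} below, in the literature.

\section{The Flow on the One-Particle Space}\label{S3}

For a continuous map $t\mapsto B_t\in\HSs$, define Bogoliubov maps $V_{t,s}$, with blocks $u_{t,s}$ and $v_{t,s}$, by
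\begin{equation}\label{Vts}
\partial_tV_{t,s}=K_tV_{t,s},\qquad V_{s,s}=\mathbf 1,\qquad K_t:=-4\begin{pmatrix}0&B_t\\\bar B_t&0\end{pmatrix}.
\end{equation}
The propagator generated by $G_t$ implements $V_{t,s}$.

A \emph{one-particle flow} on an open interval consists of a $C^1$ map $t\mapsto B_t\in\HSs$ and self-adjoint operators $\Omega_t$ such that $L_t:=L(\Omega_t,B_t)$ satisfies $L_t=V_{t,s}L_sV_{t,s}^{-1}$ for all $s,t$. No sign is imposed on $\Omega_t$. Lemma \ref{Leq} below recovers the equations of \cite{BB}:
\begin{equation}\label{eqs}
\Omega_t=\Omega_s-16\int_s^tB_\tau\bar B_\tau\,d\tau,\qquad \partial_tB_t=-2(\Omega_tB_t+B_t\bar\Omega_t).
\end{equation}

Expanding \eqref{Vts} in a Dyson series bounds $V_{t,s}-\mathbf 1$ in terms of $\int_s^t\|B_\tau\|_2\,d\tau$, which may diverge as $t\to\infty$. The right quantity is instead
\begin{equation}\label{dst}
d(s,t):=32\int_s^t\min\{\tau-s,\,t-\tau\}\,\|B_\tau\|_2^2\,d\tau .
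\end{equation}

\begin{theorem}[Two-sided estimate of the Bogoliubov maps]\label{T4}\mbox{}\\
For every one-particle flow and all $s\le t$, the operator $u_{t,s}-\mathbf 1$ is trace class, and
\[
\det u_{t,s}=e^{d(s,t)},\qquad 4d(s,t)\le\|V_{t,s}-\mathbf 1\|_2^2\le6\big(e^{2d(s,t)}-1\big).
\]
\end{theorem}

The idea is to move the two times apart at equal speed. The derivative of $u_{t,s}$ in this direction is a commutator plus a small trace-class term, and the commutator has no trace.

\section{Illustration of the Results}\label{S4}

\subsection{Bogoliubov's Example}\label{S41}

As in \cite[Section IV.1]{BB}, let
\[
\Omega_0=\bigoplus_{k\ge1}\begin{pmatrix}\omega_{-k}&0\\0&\omega_k\end{pmatrix},\qquad
B_0=\bigoplus_{k\ge1}\begin{pmatrix}0&b_k\\b_k&0\end{pmatrix},
\]
with $\omega_{\pm k},b_k>0$, $\sum b_k^2<\infty$ and $\omega_k\omega_{-k}\ge4b_k^2$. Then $H_0$ is stable. By uniqueness, the flow commutes with the symmetries $a_{\pm k}\mapsto e^{\pm i\theta_k}a_{\pm k}$, so it preserves this block structure.

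In each block, with $\sigma_k:=\omega_k+\omega_{-k}$, equations \eqref{eqs} read $\dot\sigma=-32b^2$ and $\dot b=-2\sigma b$. Hence $\varsigma:=(\sigma^2-16b^2)^{1/2}$ is conserved and $\dot\sigma=-2(\sigma^2-\varsigma^2)$. Integration gives
\[
32\int_0^\infty t\|B_t\|_2^2\,dt=\sum_k2\int_0^\infty(\sigma_{k,t}-\varsigma_k)\,dt=\sum_k\ln\frac{\sigma_k+\varsigma_k}{2\varsigma_k}.
\]
The flow therefore converges if and only if all $\varsigma_k>0$ and $\sum b_k^2/\sigma_k^2<\infty$.

Take $\omega_k=2^{-k}$, $\omega_{-k}=2^{-k}/(4k^2)$ and $b_k=2^{-k}/(4k)$. Then the flow converges. However, $\mathcal G$ is unitary, so the first two conditions in \eqref{NNS} both fail. Moreover $b_{k,t}\ge b_ke^{-2\sigma_kt}\ge e^{-8}b_k$ for $t\le2^{k+1}$. Hence
\[
\int_0^\infty\|B_t\|_2\,dt\ge\sum_k\frac{e^{-8}}{4k}=\infty ,
\]
and the argument of \cite{BB} does not apply either.

For $\h=\mathbb C$ and $\Omega_0=2B_0=1$ one finds $\Omega_t=2B_t=1/(1+4t)$. Both constants in \eqref{univ} are therefore optimal.

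\subsection{A Spurious Zero Mode}

Theorem \ref{T2} suggests a one-particle analogue: if a bounded, possibly non-implementable, Bogoliubov map diagonalizes $L_0$, then $V_t$ and $V_t^{-1}$ should converge strongly. This is false. In the construction we use the Bogoliubov maps
\begin{equation}\label{Sigma}
\Sigma(Z):=\begin{pmatrix}p&pZ\\\bar p\bar Z&\bar p\end{pmatrix},\qquad p:=(\mathbf 1-Z\bar Z)^{-1/2},\qquad Z=Z^{\mathrm t},\quad \|Z\|<1 .
\end{equation}

\begin{proposition}[Failure at frequency zero]\label{Pzero}\mbox{}\\
There is a stable $H_0=H(\Omega_0,B_0,0)$, with $\Omega_0$ and $B_0$ trace class, such that $L_0=\Sigma L(h,0)\Sigma^{-1}$ for a Bogoliubov map $\Sigma$ and an injective $h\ge0$, while $V_t^{-1}$ has no strong limit and $\ker\Omega_\infty\ne\{0\}$.
\end{proposition}

\begin{proof}
\emph{Step 1: a transport problem.} Along a path $g$ of positive invertible operators consider the equation $g\dot\xi=-\frac12\dot g\xi$. It conserves $\langle\xi|g\xi\rangle$. On the segment from $F^*F$ to $F^*A^2F$, where $A\ge\mathbf 1$, its solution operator is $(AF)^{-1}F$.

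The positive matrices in $SL(2,\R)$ generate a non-central normal subgroup, hence the whole group. So there are real $2\times2$ matrices $A_1,\dots,A_\ell\ge\mathbf 1$ with $A_\ell\cdots A_1=\kappa J$, where $\kappa>1$ and $J$ is the rotation by $\pi/2$. Put $F_0:=\diag(\kappa^{-1},\kappa^{-2})$ and $F_i:=A_iF_{i-1}$. The polygon with vertices $F_i^*F_i$ increases from $\diag(\kappa^{-2},\kappa^{-4})$ to $\diag(1,\kappa^{-2})$. Its solution operator $F_\ell^{-1}F_0$ maps $e_1$ to $\pm e_2$.

On $\ell^2(\mathbb N)$, start from $g^{(0)}:=\diag(\kappa^{-2},\kappa^{-4},\kappa^{-4},\dots)$ and run through this polygon in the planes spanned by $e_j,e_{j+1}$, for $j=1,2,\dots$ in turn. The vertices $g^{(n)}$ increase strongly to $\mathbf 1$. Let $\Delta_n:=g^{(n)}-g^{(n-1)}$, and let $T_n$ be the solution operator of the $n$th segment. Then
\begin{equation}\label{Tn}
T_{j\ell}\cdots T_1e_1=\pm e_{j+1},\qquad \|T_n\cdots T_m\|\le\kappa^2\quad(n\ge m).
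\end{equation}

\emph{Step 2: the Hamiltonian.} Let $\omega_n:=q^{n^2}$ with $0<q\le1/2$. Define
\[
\h:=\ell^2(\mathbb N)\oplus\bigoplus_n\operatorname{Ran}\Delta_n,\qquad h:=h'\oplus\bigoplus_n\omega_n,\qquad h'e_j:=\omega_{j\ell+1}e_j .
\]
Note that $h'\le\omega_{n+1}$ on the plane that supports $\Delta_n$. Let $X(x_n)_n:=\sum_n\Delta_n^{1/2}x_n$, so that $XX^*=\mathbf 1-g^{(0)}\le1-\kappa^{-4}$. Put
\[
Z:=\begin{pmatrix}0&X\\X^*&0\end{pmatrix},\qquad \Sigma:=\Sigma(Z),\qquad L_0:=\Sigma L(h,0)\Sigma^{-1}.
\]
Then $L_0=L(\Omega_0,B_0)$ is trace class and $SL_0\ge0$.

The operator $2L_t+K_t$ leaves $\h\oplus0$ invariant, and
\[
\partial_t(e^{-2tL_0}V_t^{-1})=-e^{-2tL_0}V_t^{-1}(2L_t+K_t).
\]
Hence $V_t^{-1}(\h\oplus0)=e^{2tL_0}(\h\oplus0)$. It follows that $\Sigma^{-1}V_t^{-1}(\h\oplus0)$ is the graph of $-Z_t$, where $Z_t:=e^{-2th}Ze^{-2th}$. Write $\Sigma^{-1}V_t^{-1}(f\oplus0)=\xi_t\oplus(-Z_t\xi_t)$. Since $K_t$ is off-diagonal, the derivative of this vector is $S$-orthogonal to the graph. Therefore
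\begin{equation}\label{xi}
(\mathbf 1-Z_t^2)\dot\xi_t=Z_t\dot Z_t\xi_t,\qquad \langle\xi_t|(\mathbf 1-Z_t^2)\xi_t\rangle=\|f\|^2 .
\end{equation}
In particular $\sup_t\|V_t^{-1}\|<\infty$. Choose $f$ with $\xi_0=e_1$. Then $\xi_t$ stays in $\ell^2(\mathbb N)$. On that space, with $\Delta_{m,t}:=e^{-2th'}\Delta_me^{-2th'}$,
\[
Z_t^2=\sum_me^{-4t\omega_m}\Delta_{m,t},\qquad Z_t\dot Z_t=-2\sum_me^{-4t\omega_m}\Delta_{m,t}(\omega_m+h').
\]

\emph{Step 3: separation of scales.} Let $t_0:=0$ and $t_n:=(\omega_n\omega_{n+1})^{-1/2}$, so that $\omega_{n+1}t_n=(\omega_nt_n)^{-1}=q^{n+1/2}$. On $[t_{n-1},t_n]$ put $\tilde g_t:=g^{(n)}-e^{-4t\omega_n}\Delta_n$.

In the sums above, the terms with $m<n$ contribute errors $O(1/(\omega_mt_{n-1}))$, and those with $m>n$ contribute errors $O(\omega_mt_n)$. Dropping $h'$ in the term $m=n$ costs $O(\omega_{n+1}t_n)$. With constants independent of $n$ and $q$, we obtain
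\[
\sup_{[t_{n-1},t_n]}\|\mathbf 1-Z_t^2-\tilde g_t\|+\int_{t_{n-1}}^{t_n}\|Z_t\dot Z_t+\tfrac12\partial_t\tilde g_t\|\,dt=O(q^{n-1/2}).
\]
The path $\tilde g_t$ runs through the $n$th segment, up to end pieces of length $O(q^{n-1/2})$. By Gr\"onwall's lemma, the solution operator of \eqref{xi} over $[t_{n-1},t_n]$ is $T_n+O(q^{n-1/2})$. With \eqref{Tn} this gives $\|\xi_{t_{j\ell}}\mp e_{j+1}\|=O(q^{1/2})$, uniformly in $j$. For small $q$, $\xi_t$ therefore has no limit.

If $\Omega_\infty$ were injective, $\mathcal R(L_\infty)$ would be dense. The bounded family $V_t^{-1}$ would then converge strongly, by Theorem \ref{T3} (iii). Hence $\ker\Omega_\infty\neq\{0\}$.
\end{proof}

\section{Proofs on the One-Particle Space}\label{S5}

\subsection{The Flow Equations}

\begin{lemma}[Equations for $\Omega_t$ and $B_t$]\label{Leq}\mbox{}\\
Every one-particle flow satisfies \eqref{eqs}. The second equation holds on the $t$-independent domain $\mathcal D(\bar\Omega_t)$, which $B_t$ maps into $\mathcal D(\Omega_t)$. If all $\Omega_t\ge0$, then for $s\le t$ there is a contraction $Y_{t,s}$ with $B_t=Y_{t,s}B_sY_{t,s}^{\mathrm t}$.
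\end{lemma}

\begin{proof}
Work on a compact subinterval. Write $L_t=D_t+E_t$, with $D_t$ block diagonal and $E_t$ off-diagonal. Take $z=iy$ with $y>4\sup\|B_t\|$.

The resolvent $r_t:=(L_t-z)^{-1}=V_{t,s}r_sV_{t,s}^{-1}$ is $C^1$ in norm, and $\dot r=[K,r]$. Hence
\[
\rho_t:=(D_t-z)^{-1}=(\mathbf 1-r_tE_t)^{-1}r_t
\]
is $C^1$ as well. Using $(\mathbf 1+\rho E)r=r(\mathbf 1+E\rho)=\rho$, we get
\[
\dot\rho=(\mathbf 1+\rho E)\dot r(\mathbf 1+E\rho)+\rho\dot E\rho=\rho[E,K]\rho+\big([K,\rho]+\rho\dot E\rho\big).
\]
The last bracket is off-diagonal and the other terms are block diagonal, so the bracket vanishes. Its upper right entry is the second equation of \eqref{eqs}, multiplied by resolvents on both sides. This also gives the statement on domains.

The upper left entry shows that $(\Omega_t-z)^{-1}$ solves $\dot x=16\,xB_t\bar B_t\,x$. The resolvent of $\Omega_s-16\int_s^tB_\tau\bar B_\tau\,d\tau$ solves the same initial value problem, so the two coincide.

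Finally let $\Omega_t\ge0$. Since $\Omega_t-\Omega_s$ is bounded and $C^1$ in norm, the equation $\partial_tY_{t,s}=-2\Omega_tY_{t,s}$ has a contractive propagator, and $Y_{t,s}$ and $Y_{t,s}^*$ preserve the common domain. As in \cite[Section V.1]{BB}, $\partial_\tau(Y_{t,\tau}B_\tau Y_{t,\tau}^{\mathrm t})=0$ on $\mathcal D(\bar\Omega_t)$.
\end{proof}

\subsection{The Trace Identity}

\begin{proof}[Proof of Theorem \ref{T4}]
Write $u=u_{t,s}$ and $v=v_{t,s}$. From \eqref{Vts} and $\partial_sV_{t,s}=-V_{t,s}K_s$,
\[
\partial_tu=-4B_t\bar v,\qquad \partial_su=4v\bar B_s .
\]
As $v$ is continuous in $\HS$, the operator $u-\mathbf 1$ is trace class and is $C^1$ in $(s,t)$ for the trace norm.

Apply $L_tV_{t,s}=V_{t,s}L_s$ to $f\oplus0$ with $f\in\mathcal D(\Omega_s)$. This shows that $u$ preserves $\mathcal D(\Omega_s)=\mathcal D(\Omega_t)$, and that $\Omega_tu-2B_t\bar v=u\Omega_s+2v\bar B_s$ on this domain. Hence
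\begin{equation}\label{key}
(\partial_t-\partial_s)u=2(u\Omega_s-\Omega_tu)=2u\delta-2X,
\end{equation}
where $\delta:=\Omega_s-\Omega_t\ge0$ and $X:=[\Omega_t,u]$.

By \eqref{eqs}, $\delta$ is trace class. By \eqref{key}, $X$ extends to a trace-class operator. The curve
\[
\sigma\mapsto e^{i\sigma\Omega_t}(u-\mathbf 1)e^{-i\sigma\Omega_t}=u-\mathbf 1+i\int_0^\sigma e^{i\tau\Omega_t}Xe^{-i\tau\Omega_t}\,d\tau
\]
is therefore $C^1$ in trace norm. Both $\tr(\cdot)$ and $\det(\mathbf 1+\cdot)$ are constant along it. Differentiating at $\sigma=0$ gives
\[
\tr X=0,\qquad \tr(u^{-1}X)=0 .
\]

Now fix $m$ and put $s=m-r$, $t=m+r$ with $r\ge0$. By \eqref{eqs} and \eqref{dst},
\[
2\tr\delta=32\int_s^t\|B_\tau\|_2^2\,d\tau=\partial_rd,\qquad d:=d(m-r,m+r).
\]
Thus \eqref{key} yields
\begin{equation}\label{key2}
\partial_r\det u=(\partial_rd)\det u,\qquad |\partial_r\tr(u-\mathbf 1)|=2|\tr(u\delta)|\le\|u\|\,\partial_rd .
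\end{equation}
At $r=0$ we have $u=\mathbf 1$ and $d=0$. So $\det u=e^d$, and $\det(\mathbf 1+vv^*)=|\det u|^2=e^{2d}$. It follows that
\[
2d\le\|v\|_2^2\le e^{2d}-1,\qquad \|u\|^2=1+\|v\|^2\le e^{2d}.
\]
Integrating the second relation in \eqref{key2}, we obtain $|\tr(u-\mathbf 1)|\le e^d-1$.

Finally, $uu^*=\mathbf 1+vv^*$ gives $\|u-\mathbf 1\|_2^2=\|v\|_2^2-2\operatorname{Re}\tr(u-\mathbf 1)$. Since $\|V_{t,s}-\mathbf 1\|_2^2=2\|u-\mathbf 1\|_2^2+2\|v\|_2^2$, we conclude that
\[
4d\le\|V_{t,s}-\mathbf 1\|_2^2\le4(e^{2d}-1)+4(e^d-1)\le6(e^{2d}-1).
\]
\end{proof}

\section{Proofs on the Boson Fock Space}\label{S6}

We use Facts F1--F3, the vectors $e_Z$, and Lemmata \ref{Lcont} and \ref{Lstruct} of the appendix.

\subsection{Uniqueness of the Flow}

\begin{lemma}[The vacuum evolves in imaginary time]\label{Luniq}\mbox{}\\
If $H_0$ has a flow on $[0,T)$, then $T\le T_{\max}$, the flow is unique, and $U_t^*\vac=\psi_t$.
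\end{lemma}

\begin{proof}
Put $\varphi_t:=U_t^*\vac$. We have $iG_t\vac=-2P_{B_t}^*\vac=-2(H_t-C_t)\vac$. By F3,
\[
\partial_t\varphi_t=-2(H_0-C_t)\varphi_t,\qquad 0<t<T .
\]
Fix $t_0\in(0,T)$ and let $\nu(t):=\exp(-2\int_{t_0}^tC_\tau\,d\tau)$. For each spectral projection $\Pi$ of $H_0$ onto a bounded set, the vector $\nu(t)e^{2tH_0}\Pi\varphi_t$ is constant on $(0,T)$. Moreover $e^{2tH_0}\Pi\varphi_t\to\Pi\vac$ as $t\to0$. Choosing $\Pi$ with $\Pi\vac\ne0$ and $\Pi\varphi_{t_0}\ne0$, we see that $\nu(0^+)\in(0,\infty)$ exists. So for all $\Pi$,
\[
\nu(t)\,\Pi\varphi_t=\nu(0^+)\,e^{-2tH_0}\Pi\vac .
\]
Letting $\Pi\to\mathbf 1$ gives $\Lambda(t)<\infty$ and $\varphi_t=\psi_t$.

Let $U_t'$ be a second flow. Then $U_t'U_t^*$ fixes the vacuum, so by F1 it equals $\Gamma(w_t)$ for a unitary $w_t$. The operator $M_t:=V_t'V_t^{-1}=w_t\oplus\bar w_t$ satisfies $\partial_tM_t=K_t'M_t-M_tK_t$. The left side is block diagonal and the right side is off-diagonal, so both vanish. Thus $\Gamma(w_t)$ is constant on $(0,T)$, and it tends to $\mathbf 1$ as $t\to0$.
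\end{proof}

\subsection{Construction of the Flow}

\begin{lemma}[Complex times]\label{Lgauss}\mbox{}\\
Let $T_{\max}>0$. For $0\le\operatorname{Re}z<2T_{\max}$,
\[
\phi(z):=e^{-zH_0}\vac=c(z)\,e_{Z(z)},\qquad c(z)\neq0,\quad\|Z(z)\|<1 .
\]
The map $z\mapsto Z(z)\in\HSs$ is continuous on this strip and holomorphic in its interior.
\end{lemma}

\begin{proof}
The function $\phi$ is continuous on the strip and holomorphic inside. Let $c(z)$ be its vacuum component, and let $\frac12P^*_{Y(z)}\vac$ be its two-particle component. For imaginary $z$, F1 shows that the odd components vanish and that
\[
c(z)^{n-1}\phi^{(2n)}(z)=\frac1{n!}\big(\tfrac12P^*_{Y(z)}\big)^n\vac,\qquad n\ge1 .
\]
By Schwarz reflection, these identities extend to the strip.

For real $z$ we have $c(z)>0$. Hence $\phi(z)=c(z)e_{Z(z)}$ with $Z=Y/c$, and $\|Z(z)\|<1$ by F1. So $\phi(z)$ is a multiple of $U^*\vac$ for a Bogoliubov unitary $U$. Then $\phi(z+iy)$ is a multiple of $(Ue^{iyH_0})^*\vac$. By F1 it has the stated form, and $Z=Y/c$ on the whole strip.
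\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} (i) and (ii)]
By Lemma \ref{Luniq}, it remains to construct a flow on $[0,T_{\max})$ when $T_{\max}>0$, and to verify \eqref{exact}.

\emph{Step 1: the open interval.} With \eqref{Sigma}, put $\Sigma_t:=\Sigma(Z(2t))$. The map $t\mapsto\Sigma_t-\mathbf 1\in\HS$ is smooth on $(0,T_{\max})$ and tends to $0$ as $t\to0$. Differentiating $\Sigma_t^*S\Sigma_t=S$ gives
\[
\dot\Sigma_t\Sigma_t^{-1}=\begin{pmatrix}\alpha_t&\beta_t\\\bar\beta_t&\bar\alpha_t\end{pmatrix},\qquad \alpha_t^*=-\alpha_t,\quad\beta_t\in\HSs .
\]
Fix $t_0\in(0,T_{\max})$ and define unitaries $w_t$ by $\dot w_t=-w_t\alpha_t$, $w_{t_0}=\mathbf 1$. Then $\tilde V_t:=(w_t\oplus\bar w_t)\Sigma_t$ satisfies $\partial_t\tilde V_t=K_t\tilde V_t$, with the smooth function $B_t:=-\frac14w_t\beta_tw_t^{\mathrm t}$.

Let $U_{t,s}$ be the propagator that F3 associates with this $B_t$. Let $\tilde U_{t_0}$ be the implementer of $\tilde V_{t_0}$ with $\tilde U_{t_0}^*\vac=\psi_{t_0}$, and put $\tilde U_t:=U_{t,t_0}\tilde U_{t_0}$. This unitary implements $\tilde V_t$. By F1, $\tilde U_t^*\vac=\theta_t\psi_t$ with $|\theta_t|=1$.

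Set $C_t:=\langle\psi_t|H_0\psi_t\rangle=-\Lambda'(t)/4$. Differentiating the last identity,
\[
-2\tilde U_t^*P_{B_t}^*\vac=\dot\theta_t\psi_t-2\theta_t(H_0-C_t)\psi_t .
\]
The scalar product with $\psi_t$ gives $\dot\theta_t=0$, so $\theta_t=1$. Therefore
\[
(\tilde U_tH_0\tilde U_t^*-C_t)\vac=P^*_{B_t}\vac .
\]
By Lemma \ref{Lstruct}, $\tilde U_tH_0\tilde U_t^*=H(\Omega_t,B_t,C_t)$ for some self-adjoint $\Omega_t$. Its classical generator is $\tilde V_tL_0\tilde V_t^{-1}$, so $(\Omega_t,B_t)$ is a one-particle flow. Moreover
\[
\Lambda''(t)=16\|(H_0-C_t)\psi_t\|^2=16\|P_{B_t}^*\vac\|^2=32\|B_t\|_2^2 .
\]
Inserting this into \eqref{dst} gives
\begin{equation}\label{dL}
d(s,t)=\Lambda(s)+\Lambda(t)-2\Lambda\Big(\frac{s+t}2\Big)=-2\ln\langle\psi_s|\psi_t\rangle .
\end{equation}

\emph{Step 2: the limit $t\to0$.} Since $\Lambda$ is continuous at $0$, \eqref{dL} shows that $d(s,t)\to0$ as $s,t\to0$. Also $\|\tilde V_s\|=\|\Sigma_s\|\to1$. By Theorem \ref{T4},
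\[
\|\tilde V_t-\tilde V_s\|_2\le\|V_{t,s}-\mathbf 1\|_2\,\|\tilde V_s\|\longrightarrow0 .
\]
The limit of $\tilde V_t$ is a block diagonal Bogoliubov map $w_0\oplus\bar w_0$. Put $U_t:=\Gamma(w_0)^*\tilde U_t$. Since $\Gamma(w_0)$ commutes with $N$ and fixes the vacuum, all conclusions of Step 1 hold for $U_t$, with $(\Omega_t,B_t)$ replaced by $(w_0^*\Omega_tw_0,\,w_0^*B_t\bar w_0)$. Now $\|V_t-\mathbf 1\|_2\to0$ and $\langle0|U_t|0\rangle>0$. By Lemma \ref{Lcont}, $U_t\to\mathbf 1$ strongly.
\end{proof}

By monotone convergence in \eqref{dst}, formula \eqref{dL} and the inequalities of Theorem \ref{T4} extend to $s=0$, with $V_{t,0}=V_t$.

\begin{proof}[Proof of Theorem \ref{T1} (iii)]
If $H_0$ is bounded from below, then clearly $T_{\max}=\infty$. For a unit vector $f\in\mathcal D(\Omega_t)$, the expectation of $H_t$ in $f^{\otimes n}$ is $n\langle f|\Omega_tf\rangle+C_t$. It is bounded from below uniformly in $n$, so $\Omega_t\ge0$.

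For the other case we first prove a local bound:
\begin{equation}\label{local}
H=H(\Omega,B,C),\ \ \Omega\ge0\quad\Longrightarrow\quad T_{\max}(H)\ge\frac1{8\|B\|_2}.
\end{equation}
We may take $C=0$. Let $Q:=P_B^*+P_B$, and let $\Pi$ be a spectral projection of $H$ onto a bounded set. On finite-particle vectors,
\[
\Pi e^{-\beta H}=\Pi e^{-\beta\dG(\Omega)}-\int_0^\beta\Pi e^{-(\beta-\sigma)H}Qe^{-\sigma\dG(\Omega)}\,d\sigma .
\]
Iterate this on the vacuum. The $j$th factor $Q$ acts on vectors with at most $2j-2$ particles, where its norm is at most $4j\|B\|_2$ by F2. The $n$th term is thus bounded by $(4\beta\|B\|_2)^n$, and the remainder by a $\Pi$-dependent multiple of this. For $4\beta\|B\|_2<1$ we obtain $\|\Pi e^{-\beta H}\vac\|\le(1-4\beta\|B\|_2)^{-1}$, uniformly in $\Pi$. Taking $\beta=2t$ proves \eqref{local}.

Now let $H_0=H(\Omega_0,B_0,C_0)$ with $SL_0\ge0$. Then $\Omega_0\ge0$, so $T_{\max}>0$. Since $SL_t=(V_t^{-1})^*SL_0V_t^{-1}\ge0$, we have $\Omega_t\ge0$. By Lemma \ref{Leq}, $\|B_t\|_2$ is non-increasing. By \eqref{exact}, the maximal time of $H_t$ is $T_{\max}-t$. Hence \eqref{local} gives
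\[
T_{\max}-t\ge\frac1{8\|B_s\|_2}\qquad\text{for all }0<s\le t<T_{\max},
\]
which forces $T_{\max}=\infty$.
\end{proof}

\subsection{$N$-Diagonalization}

\begin{proof}[Proof of Theorem \ref{T2}]
By monotone convergence, $d(s,t)\uparrow\epsilon(s)$ as $t\to\infty$. Condition (d) says that $\epsilon(0)<\infty$.

\emph{(b)$\Rightarrow$(a).} The vacuum spans $\ker N$, so it is an eigenvector of $UH_0U^*$.

\emph{(a)$\Rightarrow$(c).} If (c) fails, then by F1 there is a sequence $s_n$ with $\langle0|e^{is_nH_0}|0\rangle\to0$. By Lemma \ref{Lcont}, $e^{is_nH_0}\to0$ weakly. This is impossible if $H_0$ has an eigenvector.

\emph{(c)$\Rightarrow$(d).} Let $Z(z)$ be as in Lemma \ref{Lgauss}. By (c) and F1, there is $\eta>0$ such that $\det(\mathbf 1-Z\bar Z)\ge\eta$ for $Z=Z(iy)$ and all $y\in\R$. Hence
\begin{equation}\label{bdry}
\|Z\|^2\le1-\eta,\qquad \|Z\|_2^2\le\ln(1/\eta)
\end{equation}
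on the imaginary axis. Every matrix element of $Z(z)$ is bounded and holomorphic in the right half-plane and continuous on its closure. It is therefore the Poisson integral of its boundary values. Both conditions in \eqref{bdry} are convex, so they also hold for $Z=Z(2t)$. By \eqref{dL} and F1,
\[
2d(0,t)=-\ln\det(\mathbf 1-Z\bar Z)\le\frac{\|Z\|_2^2}{1-\|Z\|^2}\le\frac{\ln(1/\eta)}\eta .
\]
Thus $\epsilon(0)<\infty$.

\emph{(d)$\Leftrightarrow$(e).} Assume (d). Then $\epsilon(s)\to0$ as $s\to\infty$. By Theorem \ref{T4}, $V_s$ is bounded uniformly in $s$, and for $t\ge s$,
\[
\|V_t-V_s\|_2^2\le6\big(e^{2\epsilon(s)}-1\big)\|V_s\|^2 .
\]
This proves (e). The limit $V_\infty$ is a Bogoliubov map, and \eqref{rate} follows from Theorem \ref{T4} in the limit. Conversely, (e) implies (d) because $4d(0,t)\le\|V_t-\mathbf 1\|_2^2$.

\emph{(e)$\Rightarrow$(f).} We have $\langle0|U_t|0\rangle>0$. By Lemma \ref{Lcont}, $U_t$ converges strongly to an implementer $U_\infty$ of $V_\infty$.

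\emph{(f)$\Rightarrow$(d).} If (d) fails, then $\langle0|U_t|0\rangle=e^{-d(0,t)/2}\to0$. By Lemma \ref{Lcont}, $U_t\to0$ weakly. Since the $U_t$ are unitary, they have no strong limit.

\emph{(d)$\Rightarrow$(b).} As $\int_1^\infty\|B_t\|_2^2\,dt<\infty$, the limits $\Omega_\infty$ and $C_\infty$ exist by \eqref{eqs} and \eqref{exact}. Moreover $\|B_{t_n}\|_2\to0$ along some sequence $t_n\to\infty$. By F2, $H_{t_n}\to\dG(\Omega_\infty)+C_\infty$ on a common core, hence in the strong resolvent sense \cite[Theorem VIII.25]{RS}. We have already shown that (d) implies $U_t\to U_\infty$ strongly, with $U_\infty$ unitary. So $H_{t_n}$ also converges to $U_\infty H_0U_\infty^*$ in that sense. This proves \eqref{diag}.
\end{proof}

\subsection{Quasi $N$-Diagonalization}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) Fix $t>0$. By Lemma \ref{Lgauss} and F1, for $\operatorname{Re}\zeta>-2t$ the vector $U_t\phi(2t+\zeta)$ is a non-zero multiple of $e_{Z_t(\zeta)}$, where $Z_t$ is holomorphic and $\|Z_t(\zeta)\|<1$. This vector is also a multiple of $e^{-\zeta H_t}\vac$. Hence $Z_t(0)=0$ and $Z_t'(0)=-2B_t$.

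The Schwarz lemma for the half-plane, applied to matrix elements, gives
\[
\|Z_t(\zeta)\|\le\frac{|\zeta|}{|\zeta+4t|}.
\]
Letting $\zeta\to0$, we find $\|B_t\|\le1/(8t)$. So $\Omega_\infty:=\Omega_t-16\int_t^\infty B_\tau\bar B_\tau\,d\tau$ is well defined, does not depend on $t$, and satisfies \eqref{univ}. Taking $\zeta=is$ and using the formula for $\|V\|$ in F1, we also get
\begin{equation}\label{growth}
\|e^{isL_t}\|\le1+\frac{|s|}{2t}.
\end{equation}
In particular, $e^{isL_0}=V_1^{-1}e^{isL_1}V_1$ grows at most linearly.

(ii) By Theorem \ref{T1} (iii), $\Omega_\infty\ge0$. By Lemma \ref{Leq} and part (i), the singular values of $B_t$ satisfy $s_j(B_t)\le\min\{s_j(B_1),1/(8t)\}$ for $t\ge1$. Dominated convergence gives $\|B_t\|_2\to0$. Hence $H_t-C_t\to\dG(\Omega_\infty)$ on the common core provided by F2, and therefore in the strong resolvent sense.

(iii) Let $t\ge1$ and $\chi\in C_c^\infty(\R\setminus\{0\})$. We claim that
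\begin{equation}\label{three}
\|V_t^{\pm1}\|=O(t^{1/2}),\qquad \|\chi(L_t)-\chi(L_\infty)\|=O(t^{-1}),\qquad \|K_t\chi(L_\infty)\|=O(t^{-2}).
\end{equation}
The first bound follows from $\|K_t\|\le1/(2t)$. For the second, \eqref{univ} gives $\|L_t-L_\infty\|\le1/(2t)$. Duhamel's formula and \eqref{growth} then yield $\|e^{isL_t}-e^{isL_\infty}\|\le(|s|+s^2)/t$, and we integrate against $|\hat\chi|$.

For the third bound put $\delta_\tau:=\Omega_\tau-\Omega_\infty$. By \eqref{eqs},
\[
B_t=e^{-t\Omega_\infty}B_{t/2}e^{-t\bar\Omega_\infty}-2\int_{t/2}^te^{-2(t-\tau)\Omega_\infty}(\delta_\tau B_\tau+B_\tau\bar\delta_\tau)e^{-2(t-\tau)\bar\Omega_\infty}\,d\tau .
\]
Let $\Pi$ be the spectral projection of $\Omega_\infty$ onto $[\lambda,\infty)$, where $\lambda>0$ is the distance from $0$ to $\operatorname{supp}\chi$. By \eqref{univ},
\[
\|\bar B_t\Pi\|=\|\Pi B_t\|\le\frac{e^{-\lambda t}}{4t}+\frac1{4\lambda t^2}.
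\]
This completes the proof of \eqref{three}.

Since $V_t\chi(L_0)=\chi(L_t)V_t$, the derivatives
\[
\partial_t\big(V_t\chi(L_0)\big)=K_t\chi(L_t)V_t,\qquad \partial_t\big(V_t^{-1}\chi(L_\infty)\big)=-V_t^{-1}K_t\chi(L_\infty)
\]
are both $O(t^{-3/2})$. So $V_t\chi(L_0)$ and $V_t^{-1}\chi(L_\infty)$ converge in norm. By \eqref{three}, $V_t^{-1}\chi(L_t)=\chi(L_0)V_t^{-1}$ has the same limit as $V_t^{-1}\chi(L_\infty)$. This proves the two convergence statements. Denote the limit of $V_t$ on $\mathcal R(L_0)$ by $V_\infty$.

Let $F=\chi(L_0)F$. From $V_tF=\chi(L_t)V_tF$ we get $V_\infty F=\chi(L_\infty)V_\infty F$. From $F=V_t^{-1}\chi(L_t)V_tF$ we get $F=\lim V_t^{-1}V_\infty F$. So $V_\infty$ maps $\mathcal R(L_0)$ injectively into $\mathcal R(L_\infty)$.

Conversely, let $F'=\chi(L_\infty)F'$ and $F:=\lim V_t^{-1}F'$. Then $\chi(L_0)F=\lim V_t^{-1}\chi(L_t)F'=F$, and
\[
V_tF=V_t\chi(L_0)(F-V_t^{-1}F')+\chi(L_t)F'\longrightarrow F' .
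\]
So $V_\infty$ is onto. It preserves $\langle\cdot|S\cdot\rangle$ because each $V_t$ does. The intertwining property is the limit of $V_te^{isL_0}=e^{isL_t}V_t$.

The same argument shows that $V_\infty$ maps $\mathcal R^+(L_0)$ onto $\mathcal R^+(L_\infty)$. As $\Omega_\infty\ge0$, the latter is a dense subspace of $(\ker\Omega_\infty)^\perp\oplus0$. This gives the last assertion.
\end{proof}

\section{Appendix}\label{S7}

\subsection{Standard Facts}

\begin{itemize}
\item[F1] (\cite{Sh}; see \cite[Sections 2--3]{BD} and \cite[Chapter 11]{DG}.) A Bogoliubov map $V$ is implemented if and only if $v\in\HS$. The implementer is unique up to a phase, and $\Gamma(w)$ implements $w\oplus\bar w$. For $Z\in\HSs$, the series $e_Z:=\exp(\frac12P_Z^*)\vac$ converges if and only if $\|Z\|<1$. If $U$ implements $V$, then $Z:=u^{-1}v\in\HSs$ and
\[
U^*\vac=c\,e_Z,\qquad |c|^4=\det(\mathbf 1-Z\bar Z)=\det(\mathbf 1+vv^*)^{-1},\qquad \|V\|^2=\frac{1+\|Z\|}{1-\|Z\|}.
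\]
Every $Z\in\HSs$ with $\|Z\|<1$ occurs, for instance for $V=\Sigma(Z)$.

\item[F2] (\cite[Section 2 and Theorem 5.3]{BD}.) For $B\in\HSs$, both $\|P_B\varphi\|$ and $\|P_B^*\varphi\|$ are at most $\|B\|_2\|(N+2)\varphi\|$, and $\|P_B^*\vac\|^2=2\|B\|_2^2$. For any self-adjoint $\Omega$, the operator $H(\Omega,B,C)$ is essentially self-adjoint on the finite-particle vectors in $\mathcal D(\dG(\Omega))$. Its unitary group implements $e^{isL(\Omega,B)}$.

\item[F3] (\cite[Section VI.1]{BB}, whose arguments need only the continuity of $B_t$.) Let $t\mapsto B_t\in\HSs$ be continuous on an interval, and let $G_t=2i(P_{B_t}^*-P_{B_t})$. There is a unique strongly continuous unitary propagator $U_{t,s}$ that preserves $\mathcal D(N)$ and satisfies $\partial_tU_{t,s}=-iG_tU_{t,s}$ and $\partial_tU_{t,s}^*=iU_{t,s}^*G_t$ on $\mathcal D(N)$. It implements the map $V_{t,s}$ of \eqref{Vts}. The operators $\mathbf u,\mathbf v$ of \cite{BB} are our $u^*,v^{\mathrm t}$.
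\end{itemize}

\subsection{Two Lemmata on Bogoliubov Unitaries}

\begin{lemma}[Strong and weak limits]\label{Lcont}\mbox{}\\
Let $U_n$ implement $V_n$.\\
\emph{(i)} If $\|V_n-V\|_2\to0$ for a Bogoliubov map $V$, and $\langle0|U_n|0\rangle>0$, then $U_n$ converges strongly to an implementer of $V$.\\
\emph{(ii)} If $\langle0|U_n|0\rangle\to0$, then $U_n\to0$ weakly.
\end{lemma}

\begin{proof}
We have $U_n^*W(g)\vac=W(g_n)U_n^*\vac$, where $g_n\oplus\bar g_n=V_n^{-1}(g\oplus\bar g)$. The vectors $W(g)\vac$ are total.

(i) Let $U$ be the implementer of $V$ with $\langle0|U|0\rangle>0$. Since $u_n^{-1}v_n\to u^{-1}v$ in $\HS$, F1 shows that $U_n^*\vac\to U^*\vac$ in each particle sector. These are unit vectors, so they converge in norm. The $g_n$ converge as well. Hence $U_n^*\to U^*$ strongly, and by unitarity $U_n\to U$ strongly.

(ii) For $\|Z\|<1$,
\[
|\langle W(f)0|e_Z\rangle|=\exp\big(-\tfrac12\|f\|^2-\tfrac12\operatorname{Re}\langle f|Z\bar f\rangle\big)\le1 .
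\]
By F1 and the Weyl relations, $|\langle W(f)0|U_n^*W(g)0\rangle|\le|\langle0|U_n|0\rangle|$ for all $f,g\in\h$.
\end{proof}

\begin{lemma}[Hamiltonians with the vacuum in their domain]\label{Lstruct}\mbox{}\\
Let $H$ be a quadratic Hamiltonian with $\vac\in\mathcal D(H)$ and $H\vac=C\vac+P_B^*\vac$, where $B\in\HSs$. Then $H=H(\Omega,B,C)$ for a self-adjoint $\Omega$.
\end{lemma}

\begin{proof}
Let $R(s)=e^{isL}$ be the map implemented by $e^{isH}$, with blocks $u(s)$ and $v(s)$. Compare the two-particle components of $e^{-isH}\vac=\vac-isH\vac+o(s)$ using F1. This gives $u(s)^{-1}v(s)=-2isB+o(s)$ in $\HS$. Since $u(s)\to\mathbf 1$ strongly, $v(s)=-2isB+o(s)$. In other words, the off-diagonal part of $R(s)$ is $isE+o(s)$, where $E:=L(0,B)$.

Let $R^0(s)$ be the group generated by $i(L-E)$. It consists of Bogoliubov maps, by the Trotter formula. As $E$ is compact, Duhamel's formula gives $R^0(s)=R(s)-isE+o(s)$ in norm. Hence $\|[S,R^0(s)]\|=o(s)$. By the group law, for fixed $s$,
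\[
\|[S,R^0(s)]\|\le\mathrm{const}\cdot n\,\|[S,R^0(s/n)]\|\longrightarrow0\qquad(n\to\infty).
\]
So $R^0(s)$ is block diagonal. It therefore equals $e^{is\Omega}\oplus e^{-is\bar\Omega}$ for a self-adjoint $\Omega$, and $L=L(\Omega,B)$.

By F1 and F2, $e^{isH}$ and $e^{isH(\Omega,B,C)}$ differ by a phase. Thus the two generators differ by a constant, and it is zero because they agree on the vacuum.
\end{proof}

\end{document}
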